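\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}{Hypothesis}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Large time behaviour of fully nonlinear HJB equations in infinite dimension: convergence and its optimal logarithmic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider HJB equations on a Hilbert space in which the control acts on a cylindrical noise as well as on the drift. Under uniform ellipticity and weak dissipativity, we prove that the ergodic equation has a unique solution $(v,\lambda)$ and that $u(T,x)-\lambda T-v(x)$ converges to a constant. For semilinear equations this convergence is known to be exponential. Here we obtain a negative power of $\log T$, and we show that nothing better holds. For the heat equation driven by a space-time white noise of controlled intensity, the optimal rate is $(\log T)^{-5/2}$. All polynomial rates can fail even when the data are smooth and the action of the control on the noise is arbitrarily small.
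\end{abstract}

\section{Introduction}
This paper deals with the long time asymptotics of the fully nonlinear Cauchy problem
\begin{equation}\label{HJB}
\left\{
\begin{array}{ll}
\dfrac{\partial u(t,x)}{\partial t}=\displaystyle\inf_{a\in U}\big\{\LL^a u(t,x)+\ell(x,a)\big\}, & (t,x)\in\R_+\times H,\\[2mm]
u(0,x)=g(x), & x\in H,
\end{array}
\right.
\end{equation}
on a real separable Hilbert space $H$. Here
\[
\LL^a h(x)=\tfrac12\tr\big(G(x,a)G(x,a)^*\nabla^2h(x)\big)+\langle Ax+F(x,a),\nabla h(x)\rangle
\]
is the formal generator of the controlled equation
\begin{equation}\label{SDE}
\dd X_t=\big(AX_t+F(X_t,a_t)\big)\dd t+G(X_t,a_t)\,\dd W_t,\qquad X_0=x,
\end{equation}
and $W$ is a cylindrical Wiener process. By the solution of \eqref{HJB} we mean the value function of the corresponding control problem.

When $G$ is a constant invertible operator, \eqref{HJB} is semilinear. For such equations Hu, Madec and Richou \cite{HMR} proved that $u(T,x)-\lambda T-v(x)$ converges exponentially fast to a constant $L$, where $(v,\lambda)$ solves the ergodic equation
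\begin{equation}\label{EHJB}
\inf_{a\in U}\big\{\LL^a v(x)+\ell(x,a)\big\}=\lambda,\qquad x\in H.
\end{equation}
We determine what remains of this theorem when the noise is controlled. Equation \eqref{EHJB} still has a unique solution, and (Theorem \ref{main})
\begin{equation}\label{rate}
|u(T,x)-\lambda T-v(x)-L|\le \frac{C(1+|x|^m)}{(\log T)^{\rho}},\qquad T\ge2 .
\end{equation}
The number $m$ is the growth exponent of the costs, and $\rho>0$ is explicit. If $A$ is self-adjoint with eigenvalues $-k^\theta$, $\theta>1$, and $G$ depends only on the control, then
\[
\rho=\frac{3\theta-1}{2},
\]
and this exponent is optimal (Theorem \ref{lower}). It equals $5/2$ for the heat equation on an interval. So the expansion of \cite{HMR} survives, but its exponential rate does not.

The argument of \cite{HMR} absorbs the nonlinearity by a change of probability and then couples two trajectories exactly. This is not available here. By the Feldman--H\'ajek theorem, the constant choices $G=I$ and $G=(1+\delta)I$ already give mutually singular laws at every positive time. The high modes of the state record the noise intensity that has just been used.

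Our proof compares two quantities instead. First, a Lipschitz bound on $u(T,\cdot)$ in a weak norm, uniform in $T$, shows that the modes beyond the $N$th affect $u$ by at most $\eps\approx N^{-\rho}$. Second, under \emph{every} control the state enters a ball of radius $\eps$ for that norm with probability at least $e^{-CN}$. A Harris type argument then brings the oscillation of $u-v$ down to $\eps$ within time $e^{CN}$, which is \eqref{rate}. For the lower bound, we turn the energy of about $N$ high modes into a variable with two metastable states. Forcing a transition costs $N^{-\rho}$, and waiting for one takes time $e^{cN}$.

The ergodic problem for semilinear equations in infinite dimension was solved in \cite{FHT} for dissipative drifts and in \cite{DHT} for weakly dissipative ones. In finite dimension, further exponential convergence results for semilinear equations are given in \cite{HL} and \cite{Con}. In Hilbert spaces, Guatteri and Tessitore \cite{GT} solve the ergodic equation with a multiplicative noise, and Cosso, Guatteri and Tessitore \cite{CGT} prove $u(T,x)/T\to\lambda$ with a degenerate additive noise. In both papers trajectories contract and the noise is not controlled. Controlled noise has been studied in finite dimension, see \cite{AL}, \cite{CFP} and recently \cite{MZ}. The closest of these works is that of Cosso, Fuhrman and Pham \cite{CFP}. They allow degenerate noise, assume strong dissipativity, and obtain the convergence of $u(T,\cdot)-\lambda T-v$, without a rate, from a verification theorem which requires $v$ to be a classical solution. We know of no earlier result on the large time behaviour of \eqref{HJB} with controlled cylindrical noise.

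We borrow the weighted seminorms of Hairer and Mattingly \cite{HM}, and the combination of Girsanov couplings with small balls used for linear semigroups by Hairer, Mattingly and Scheutzow \cite{HMS}. Small ball estimates for the uncontrolled stochastic heat equation, in the space-time supremum norm, can be found in \cite{AJM}.

Our condition on $A$ is that of \cite{HMR}. The coefficients $F$ and $G$ are bounded and Lipschitz in $x$, and $G$ has a bounded inverse. No smallness of $F$, of the Lipschitz constants or of the ellipticity ratio is required. Unlike \cite{HMR}, we need locally Lipschitz costs, and we only treat Hamiltonians of Bellman form.

Section 2 fixes the notations. Section 3 contains the estimates on the controlled process and on the value function over a unit of time. In Section 4 we prove uniform bounds, then the convergence with its rate, then the optimality of the rate. Section 5 treats the ergodic control problem and the stochastic heat equation.

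\section{Notations}
The norm and scalar product of $H$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. We write $L(H)$ and $L_2(H)$ for the bounded and the Hilbert--Schmidt operators on $H$, with norms $|\cdot|_L$ and $|\cdot|_{L_2}$. The control set $U$ is a separable metric space.

We fix $m\ge1$ and set $V(x)=1+|x|^m$ and $V(x,y)=V(x)+V(y)$. For $\phi:H\to\R$ let
\[
[\phi]_0=\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{V(x,y)},\qquad
[\phi]_1=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{V(x,y)\,|x-y|},\qquad
[\phi]=[\phi]_0+[\phi]_1 .
\]
We denote by $\CC$ the space of functions with $[\phi]<\infty$. Note that $|\phi-\phi(0)|\le2[\phi]_0V$.

The semigroup $e^{tA}$ will be a contraction semigroup. We use the weak seminorms
\[
\|h\|_q=\Big(\int_0^1|e^{tA}h|^q\,\dd t\Big)^{1/q},\qquad q\in\{1,2\}.
\]
Since $t\mapsto|e^{tA}h|$ is nonincreasing, $|e^Ah|\le\|h\|_1\le\|h\|_2\le|h|$.

A \emph{control} $a$ consists of a filtered probability space satisfying the usual conditions, a cylindrical Wiener process $W$ on $H$ for this filtration, and a progressively measurable $U$-valued process $(a_t)_{t\ge0}$.

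Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $m$ and on the numbers $\eta,\gamma,c_0$ introduced below. They never depend on the control.

\section{Preliminaries}

\subsection{The controlled forward SDE}
The next hypothesis is in force throughout the paper.

\begin{hypo}\label{H1}
There exist $\eta>0$, $\gamma\in(0,1/2)$ and $c_0\ge1$ such that, for all $t>0$, $x,y\in H$ and $a\in U$:
\begin{enumerate}
\item $A$ generates a $C_0$-semigroup with $|e^{tA}|_L\le e^{-\eta t}$ and $|e^{tA}|_{L_2}\le c_0t^{-\gamma}$.
\item $F:H\times U\to H$ is continuous, $|F(x,a)|\le c_0$ and $|F(x,a)-F(y,a)|\le c_0|x-y|$.
\item $G:H\times U\to L(H)$ is strongly measurable with invertible values, $|G(x,a)|_L\le c_0$ and $|G(x,a)^{-1}|_L\le c_0$. The map $e^{tA}G:H\times U\to L_2(H)$ is continuous and
\[
|e^{tA}(G(x,a)-G(y,a))|_{L_2}\le c_0t^{-\gamma}|x-y|.
\]
\item $\ell:H\times U\to\R$ is continuous, $|\ell(x,a)|\le c_0V(x)$ and $|\ell(x,a)-\ell(y,a)|\le c_0V(x,y)|x-y|$.
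\end{enumerate}
\end{hypo}

The optimal exponent will be obtained under the following additional condition. Its second part holds trivially when $G$ does not depend on $x$.

\begin{hypo}\label{H2}
$A$ is self-adjoint and $|e^{tA}(G(x,a)-G(y,a))|_{L_2}\le c_0t^{-\gamma}|(-A)^{-1/2}(x-y)|$.
\end{hypo}

For every $x$ and every control, \eqref{SDE} has a unique mild solution $X^{x,a}$ with continuous paths, see \cite[Chapter 7]{DZ} or \cite[Chapter 1]{FGS}. We shall use the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen}: for nonnegative integrable functions $r$ and $z$ on $[0,T]$,
\begin{equation}\label{gronwall}
r(t)\le z(t)+C\!\int_0^t\!\frac{r(s)\,\dd s}{(t-s)^{2\gamma}}\ \text{ on }[0,T]
\quad\Longrightarrow\quad
r(t)\le z(t)+C_T\!\int_0^t\!\frac{z(s)\,\dd s}{(t-s)^{2\gamma}} .
\end{equation}

\begin{lemma}\label{moments}
For all $t\ge0$ and $p\ge1$,
\[
\E\exp\big(c|X^{x,a}_t-e^{tA}x|^2\big)\le C,\qquad \E V(X_t^{x,a})^p\le C_pV(x)^p .
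\]
Moreover, with $\vartheta=e^{-\eta}$, there is a constant $b\ge1$ such that
\begin{equation}\label{lyap}
\E V(X_1^{x,a})\le\vartheta V(x)+b .
\end{equation}
\end{lemma}

\begin{proof}
In the mild formulation the drift term is bounded by $c_0/\eta$. The stochastic term is the value at $s=t$ of the martingale $M_s=\int_0^se^{(t-r)A}G(X_r,a_r)\,\dd W_r$. Its quadratic variation has a density bounded by $c_0^2|e^{(t-s)A}|_{L_2}^2$, and $\sigma^2:=c_0^2\int_0^\infty|e^{sA}|^2_{L_2}\dd s\le C$. It\^o's formula and induction give $\E|M_t|^{2n}\le(2n-1)!!\,\sigma^{2n}$. This proves the first two bounds. Finally $\E|X_1|^m\le(\vartheta|x|+C)^m\le\vartheta|x|^m+C'$, by the Minkowski inequality and convexity.
\end{proof}

The next lemma says that the high modes of the initial condition are quickly forgotten.

\begin{lemma}\label{forget}
Let $q=1$ if Hypothesis \ref{H2} holds and $q=2$ otherwise. Let $h=x-y$ and $D_t=X_t^{x,a}-X_t^{y,a}$. Then $\E|D_t|^2\le C_T|h|^2$ for $t\le T$, and
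\[
\int_0^1(\E|D_t|^2)^{1/2}\dd t+(\E|D_1|^2)^{1/2}\le C\|h\|_q .
\]
\end{lemma}

\begin{proof}
The first bound follows from the mild formulation and \eqref{gronwall}. For the second, set $r(t)=\E|D_t-e^{tA}h|^2$. Let $z(s)=|e^{sA}h|^2$ if $q=2$, and $z(s)=|(-A)^{-1/2}e^{sA}h|^2$ if $q=1$. Estimating the drift term and the stochastic term separately, we get for $t\le1$
\[
r(t)\le C\|h\|_1^2+C\int_0^t(t-s)^{-2\gamma}\big(z(s)+r(s)\big)\dd s .
\]
The function $z$ is nonincreasing, and $\int_0^1z(s)\dd s\le C\|h\|_q^2$. For $q=2$ this is the definition of $\|h\|_2$. For $q=1$ it follows from
\[
\int_0^\infty z(s)\,\dd s=\tfrac12|A^{-1}h|^2,\qquad |A^{-1}h|\le\int_0^\infty|e^{tA}h|\,\dd t\le C\|h\|_1 .
\]
In particular $z(t/2)\le Ct^{-1}\|h\|_q^2$. Splitting the integral at $t/2$ gives $\int_0^t(t-s)^{-2\gamma}z(s)\dd s\le Ct^{-2\gamma}\|h\|_q^2$. Then \eqref{gronwall} yields $r(t)\le Ct^{-2\gamma}\|h\|_q^2$. Hence $(\E|D_t|^2)^{1/2}\le|e^{tA}h|+Ct^{-\gamma}\|h\|_q$, which proves the claim.
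\end{proof}

We now estimate the probability of small balls, uniformly in the control. Define
\begin{equation}\label{rhos}
\rho_0=\frac{1-2\gamma}{2+4\gamma},\qquad \rho_1=\frac3{4\gamma}-\frac12,\qquad \rho_2=\frac1{2\gamma}-\frac12 .
\end{equation}

\begin{lemma}[Small ball estimates]\label{ball}
For every $R\ge1$ there is $C_R$ such that the following holds for all $|x|\le R$, all controls and all $\eps\in(0,1]$.
\begin{enumerate}
\item $\Pb(|X_1^{x,a}|\le\eps)\ge\exp(-C_R\,\eps^{-1/\rho_0})$.
\item If $A$ is self-adjoint and $q\in\{1,2\}$, then
\[
\Pb\big(|X_1^{x,a}|\le C_R,\ \|X_1^{x,a}\|_q\le\eps\big)\ge\exp(-C_R\,\eps^{-1/\rho_q}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $R$. Write $X=X^{x,a}$, $F_t=F(X_t,a_t)$ and $G_t=G(X_t,a_t)$. Given a deterministic bounded family $(K_t)_{t\le1}$ in $L(H)$, put
\[
\beta_t=-G_t^{-1}(F_t+K_tX_t).
\]
By Lemma \ref{moments}, $\sup_{t\le1}\E\exp(\delta|\beta_t|^2)<\infty$ for some $\delta>0$. This condition ensures that $\exp(\int_0^1\langle\beta_t,\dd W_t\rangle-\frac12\int_0^1|\beta_t|^2\dd t)$ is the density of a probability $\Q$, see \cite[Proposition 10.17]{DZ}. Under $\Q$, the process $\widetilde W=W-\int_0^\cdot\beta_t\dd t$ is a cylindrical Wiener process on $[0,1]$ and
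\[
\dd X_t=(A-K_t)X_t\,\dd t+G_t\,\dd\widetilde W_t .
\]
The relative entropy of $\Q$ with respect to $\Pb$ is
\[
\mathcal E=\frac12\E^\Q\int_0^1|\beta_t|^2\dd t\le C+C\int_0^1\E^\Q|K_tX_t|^2\dd t .
\]
Every event $B$ satisfies $\mathcal E\ge\Q(B)\log(1/\Pb(B))-\log2$. Therefore
\begin{equation}\label{entropy}
\Q(B)\ge\tfrac12\quad\Longrightarrow\quad\Pb(B)\ge\tfrac14e^{-2\mathcal E}.
\end{equation}

\emph{Proof of 1.} Take $K_t=KI$ with $K\ge1$. Then $\E^\Q|X_t|^2\le e^{-2Kt}R^2+CK^{2\gamma-1}$. Hence $\mathcal E\le CK^{1+2\gamma}$, and $|X_1|\le CK^{\gamma-1/2}$ with $\Q$-probability at least $1/2$. It remains to choose $K=C\eps^{-2/(1-2\gamma)}$ and to apply \eqref{entropy}.

\emph{Proof of 2.} Let $(e_k)$ be an orthonormal basis with $Ae_k=-\mu_ke_k$. By Hypothesis \ref{H1},
\begin{equation}\label{count}
\sum_ke^{-\mu_kt}\le Ct^{-2\gamma},\qquad n(s):=\#\{k:\mu_k\le s\}\le Cs^{2\gamma}.
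\end{equation}
Fix $\Lambda\ge1$. We steer each mode with $\mu_k\le\Lambda$ towards zero like a bridge, to a precision that depends on the mode:
\[
K_te_k=\frac{e_k}{1-t+\delta_k}\quad\text{with }\ \delta_k=\frac{\mu_k^2}{\Lambda^3}\quad\text{if }\mu_k\le\Lambda,
\qquad K_te_k=0\quad\text{if }\mu_k>\Lambda .
\]
Let $x_k=\langle x,e_k\rangle$ and $\sigma_k(t)=\E^\Q\langle X_t,e_k\rangle^2$. For $\mu_k\le\Lambda$ we have
\[
\langle X_t,e_k\rangle=\Phi_k(t,0)x_k+\int_0^t\Phi_k(t,s)\langle G_s^*e_k,\dd\widetilde W_s\rangle,\qquad
\Phi_k(t,s)=e^{-\mu_k(t-s)}\frac{1-t+\delta_k}{1-s+\delta_k}.
\]
Both factors of $\Phi_k$ are at most $1$. Dropping one or the other gives
\begin{equation}\label{sigmak}
\sigma_k(t)\le(1-t+\delta_k)^2x_k^2+C\min\{1-t+\delta_k,\ 1/\mu_k\}.
\end{equation}
Since $\delta_k\le1/\mu_k$,
\[
\int_0^1\frac{\sigma_k(t)\,\dd t}{(1-t+\delta_k)^2}\le x_k^2+C\int_{\delta_k}^\infty\frac{\min\{s,1/\mu_k\}}{s^2}\,\dd s
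=x_k^2+C\Big(1+3\log\frac\Lambda{\mu_k}\Big).
\]
Now $\sum_{\mu_k\le\Lambda}\log(\Lambda/\mu_k)=\int_0^\Lambda n(s)s^{-1}\dd s$. So \eqref{count} gives
\begin{equation}\label{cost}
\mathcal E\le C\Lambda^{2\gamma}.
\end{equation}

For $\mu_k\le\Lambda$, \eqref{sigmak} gives $\sigma_k(1)\le C\delta_k$. For $\mu_k>\Lambda$ we have $\sigma_k(1)\le e^{-2\mu_k}R^2+C/\mu_k\le C/\mu_k$. Thus, for every $k$,
\[
\sigma_k(1)\le\frac{C\mu_k^2}{\Lambda^3}\qquad\text{and}\qquad
\sigma_k(1)\le\frac C{\mu_k+\Lambda}=C\int_0^\infty e^{-(\mu_k+\Lambda)s}\dd s .
\]
Combining each of these bounds with \eqref{count}, we obtain for $t\ge0$
\[
\E^\Q|e^{tA}X_1|^2=\sum_ke^{-2\mu_kt}\sigma_k(1)\le C\Lambda^{2\gamma-1}\min\big\{1,(\Lambda t)^{-2-2\gamma}\big\}.
\]
Hence $\E^\Q|X_1|^2\le C$. Since $q(1+\gamma)>1$, we also get $\E^\Q\|X_1\|_q^q\le C\Lambda^{q(\gamma-1/2)-1}$. So, with $\Q$-probability at least $1/2$,
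\[
|X_1|\le C\qquad\text{and}\qquad\|X_1\|_q\le C\Lambda^{\gamma-1/2-1/q}=C\Lambda^{-2\gamma\rho_q}.
\]
We choose $\Lambda^{2\gamma}=C\eps^{-1/\rho_q}$ and conclude by \eqref{entropy} and \eqref{cost}.
\end{proof}

\subsection{The HJB equation}
For $\phi\in\CC$ define
\[
J_t(x,a;\phi)=\E\Big[\int_0^t\ell(X_s^{x,a},a_s)\,\dd s+\phi(X_t^{x,a})\Big],\qquad S_t\phi(x)=\inf_aJ_t(x,a;\phi).
\]

\begin{definition}
For $g\in\CC$, the solution of \eqref{HJB} is $u(t,x)=S_tg(x)$.
\end{definition}

The operator $S_t$ commutes with the addition of constants, and
\begin{equation}\label{dom}
\inf_a\E(\phi-\psi)(X_t^{x,a})\le S_t\phi(x)-S_t\psi(x)\le\sup_a\E(\phi-\psi)(X_t^{x,a}).
\end{equation}
Lemmas \ref{moments} and \ref{forget} and the Cauchy--Schwarz inequality show that the functions $J_t(\cdot,a;\phi)$ belong to $\CC$, with bounds uniform in $a$. Hence $S_t$ maps $\CC$ into itself. With $q$ as in Lemma \ref{forget}, the same argument gives
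\begin{gather}
[S_t\phi]\le C(1+[\phi]),\qquad 0\le t\le1,\label{short}\\
|S_1\phi(x)-S_1\phi(y)|\le C(1+[\phi]_1)\,V(x,y)\,\|x-y\|_q .\label{smooth}
\end{gather}

The dynamic programming principle is classical, see \cite{Kry}, \cite{Nis}. We recall its proof because we shall need controls adapted to a filtration larger than that of the noise.

\begin{lemma}\label{DPP}
For $\phi\in\CC$ and $s,t\ge0$ we have $S_{t+s}\phi=S_tS_s\phi$. The infimum defining $S_t\phi(x)$ may be restricted to controls adapted to the filtration of a given Wiener process.
\end{lemma}

\begin{proof}
Let $U_0$ be a countable dense subset of $U$. Let $T_h\phi=\inf_{a\in U_0}J_h(\cdot,a;\phi)$, the infimum being over constant controls. Then $T_h$ maps $\CC$ into itself. For a partition $\pi=\{0=t_0<\dots<t_n=t\}$ set $S^\pi=T_{t_1-t_0}\cdots T_{t_n-t_{n-1}}$. Call a control a $\pi$-control if it is $U_0$-valued and constant in time on each $[t_i,t_{i+1})$.

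Conditioning successively at $t_{n-1},\dots,t_0$ shows that $J_t(x,a;\phi)\ge S^\pi\phi(x)$ for every $\pi$-control. Conversely, choose at each $t_i$ the first element of $U_0$ which is $\eps$-optimal at $X_{t_i}$. This gives a $\pi$-control adapted to $W$ with cost at most $S^\pi\phi(x)+n\eps$. So $S^\pi\phi$ is the infimum of the cost over $\pi$-controls.

Let $(\pi_n)$ be nested partitions with mesh tending to zero. Every control $a$ is the limit, in $\dd t\otimes\Pb$ measure, of $\pi_n$-controls $a^n$ on the same space \cite[Lemma 3.2.6]{Kry}. By the continuity in $a$ of the coefficients, dominated convergence and \eqref{gronwall}, $\E|X_s^{x,a^n}-X_s^{x,a}|^2\to0$ for each $s$. By Lemma \ref{moments} the costs converge too. Hence $S^{\pi_n}\phi\downarrow S_t\phi$, which proves the second assertion.

Finally, $S^\pi$ commutes with decreasing limits in $\CC$, by monotone convergence. If $(\pi'_j)$ is a similar sequence of partitions of $[0,s]$, then
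\[
S_{t+s}\phi=\inf_n\inf_jS^{\pi_n}S^{\pi'_j}\phi=\inf_nS^{\pi_n}S_s\phi=S_tS_s\phi .\qedhere
\]
\end{proof}

\begin{lemma}[Gradient estimate]\label{grad}
There is a constant $C_1\ge1$ such that, for every $\phi\in\CC$,
\[
[S_1\phi]_1\le\tfrac12[\phi]_1+C_1(1+[\phi]_0).
\]
\end{lemma}

\begin{proof}
We may assume $\phi(0)=0$. Fix $x,y\in H$ and a control $a$, and put $X=X^{x,a}$, $h=x-y$. For $K\ge1$, let $\overline Y$ be the mild solution of
\[
\dd\overline Y_t=\big(A\overline Y_t+F(\overline Y_t,a_t)+K(X_t-\overline Y_t)\big)\dd t+G(\overline Y_t,a_t)\,\dd W_t,\qquad\overline Y_0=y .
\]
The constants $C$ below do not depend on $K$. Write the equation for $D=X-\overline Y$ in mild form with generator $A-KI$. The function $r(t)=e^{Kt}\E|D_t|^2$ then satisfies, for $t\le1$,
\[
r(t)\le3|h|^2+C\int_0^te^{-K(t-s)}(t-s)^{-2\gamma}r(s)\,\dd s\le3|h|^2+CK^{2\gamma-1}\sup_{s\le1}r(s).
\]
So, for $K$ large enough,
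\begin{equation}\label{contr}
\E|D_t|^2\le6e^{-Kt}|h|^2,\qquad t\le1 .
\end{equation}

Set $\beta_t=KG(\overline Y_t,a_t)^{-1}D_t$, so that $\E\int_0^1|\beta_t|^2\dd t\le CK|h|^2$. Let
\[
\tau=1\wedge\inf\Big\{t:\int_0^t|\beta_s|^2\dd s\ge1\Big\},\qquad
Z=\exp\Big(-\int_0^\tau\langle\beta_t,\dd W_t\rangle-\frac12\int_0^\tau|\beta_t|^2\dd t\Big).
\]
Under $\Q=Z\,\Pb$, the process $\widetilde W_t=W_t+\int_0^{t\wedge\tau}\beta_s\dd s$ is a cylindrical Wiener process. Thus $(\Q,\widetilde W,a)$ is a control. Let $Y$ be its state started from $y$. By pathwise uniqueness $Y=\overline Y$ on $[0,\tau]$. Markov's inequality and the inequality $\sqrt Z\ge1+\frac12\log Z$ give
\begin{equation}\label{hell}
\Pb(\tau<1)\le CK|h|^2,\qquad\E(\sqrt Z-1)^2\le-\E\log Z\le CK|h|^2 .
\end{equation}
Lemma \ref{moments} bounds the moments of $Y$ under $\Q$. Since $\E^\Q Z^{-2}=\E Z^{-1}\le e$, the Cauchy--Schwarz inequality gives $\E V(Y_t)^2\le CV(y)^2$ under $\Pb$ as well.

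Let $\Psi(X)=\int_0^1\ell(X_t,a_t)\dd t+\phi(X_1)$, and define $\Psi(Y)$ in the same way. Then
\[
\E\Psi(X)^2+\E\Psi(Y)^2+\E^\Q\Psi(Y)^2\le C(1+[\phi]_0)^2V(x,y)^2 .
\]
As $S_1\phi(y)\le\E^\Q\Psi(Y)$, we have
\begin{align*}
S_1\phi(y)-J_1(x,a;\phi)\le{}&\E\big[(\sqrt Z-1)(\sqrt Z+1)\Psi(Y)\big]+\E\big[(\Psi(Y)-\Psi(X))\mathbf 1_{\tau<1}\big]\\
&+\E\big[(\Psi(Y)-\Psi(X))\mathbf 1_{\tau=1}\big].
\end{align*}
We apply the Cauchy--Schwarz inequality to each term. By \eqref{hell}, the first two are bounded by $C\sqrt K(1+[\phi]_0)V(x,y)|h|$. By \eqref{contr}, the third is bounded by $C(1+e^{-K/2}[\phi]_1)V(x,y)|h|$. Fix $K$ so large that $Ce^{-K/2}\le1/2$. Taking the infimum over $a$ and exchanging $x$ and $y$ completes the proof.
\end{proof}

\subsection{The ergodic equation}
As in \cite{FHT} and \cite{HMR}, the stationary equation is understood through the parabolic one.

\begin{definition}
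A pair $(v,\lambda)\in\CC\times\R$ is a solution of \eqref{EHJB} if $S_tv=v+\lambda t$ for all $t\ge0$.
\end{definition}

Existence and uniqueness will be proved together with the convergence.

\section{Large time behaviour}

\subsection{First behaviour: bounds uniform in time}
We begin with a form of the argument of \cite{HM} which requires no overlap between transition probabilities. With $\vartheta$ and $b$ as in \eqref{lyap}, set $R=4b/(1-\vartheta)$. For $\nu\in(0,1]$ let
\[
d_\nu(x,y)=2+\nu V(x,y),\qquad N_\nu(\phi)=\sup_{x,y}\frac{\phi(x)-\phi(y)}{d_\nu(x,y)} .
\]
Then $\frac12[\phi]_0\le N_\nu(\phi)\le\nu^{-1}[\phi]_0$.

\begin{lemma}\label{harris}
Let $B\subset H$ be a Borel set and $p\in(0,1]$. Assume that $\Pb(X_1^{x,a}\in B)\ge\sqrt p$ for all $|x|\le R$ and all controls. Set
\[
\nu=\frac p{4b},\qquad\alpha=\frac{(1-\vartheta)p}6 .
\]
Let $\phi\in\CC$ and $M\ge0$ satisfy $N_\nu(\phi)\le M$ and $\sup_B\phi-\inf_B\phi\le M$. Then, for all $x,y\in H$ and any two controls $a$ and $a'$,
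\[
\E\phi(X_1^{x,a})-\E\phi(X_1^{y,a'})\le(1-\alpha)M\,d_\nu(x,y).
\]
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be independent, with the laws of $X_1^{x,a}$ and $X_1^{y,a'}$. Let $\Omega_0=\{\xi\in B,\ \xi'\in B\}$ and $s=V(x,y)$. Since $d_\nu\ge2$, we have $\phi(\xi)-\phi(\xi')\le M(d_\nu(\xi,\xi')-\mathbf 1_{\Omega_0})$. By \eqref{lyap}, the quantity to be estimated is at most $M\Sigma$, where
\[
\Sigma=2+\vartheta\nu s+2\nu b-\Pb(\Omega_0).
\]
If $s\le R$, then $|x|,|y|\le R$ and $\Pb(\Omega_0)\ge p$. Hence $\Sigma\le2-p/2+\vartheta\nu s\le(1-\alpha)(2+\nu s)$.

If $s>R$, then $2b\le(1-\vartheta)s/2$. Also $\nu s\ge p$, so that $\nu s\ge\frac p3(2+\nu s)$. Hence
\[
\Sigma\le2+\nu s-\tfrac12(1-\vartheta)\nu s\le(1-\alpha)(2+\nu s).\qedhere
\]
\end{proof}

\begin{theorem}\label{uniform}
Under Hypothesis \ref{H1}, every $g\in\CC$ satisfies $\sup_{T\ge0}[S_Tg]\le C(1+[g])$.
\end{theorem}

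\begin{proof}
Let $C_1$ be the constant of Lemma \ref{grad}, and let $B$ be the closed ball of centre $0$ and radius $1/(48C_1)$. By part 1 of Lemma \ref{ball}, Lemma \ref{harris} applies to $B$ with some $p>0$. Let $\nu$ and $\alpha$ be the corresponding constants. For $M\ge1$ consider
\[
\mathscr K_M=\{\phi\in\CC:\ N_\nu(\phi)\le M,\ [\phi]_1\le6C_1M\}.
\]
Let $\phi\in\mathscr K_M$. Lemma \ref{grad} gives $[S_1\phi]_1\le3C_1M+C_1(1+2M)\le6C_1M$. On $B$ we have $V\le2$, so the oscillation of $\phi$ on $B$ is at most $6C_1M\cdot4\cdot2/(48C_1)=M$. Lemma \ref{harris} and the bound on the running cost then give
\[
S_1\phi(x)-S_1\phi(y)\le CV(x,y)+(1-\alpha)M\,d_\nu(x,y)\le\big(C/\nu+(1-\alpha)M\big)d_\nu(x,y).
\]
Thus $S_1$ maps $\mathscr K_M$ into itself as soon as $M\ge C/(\alpha\nu)$. The function $g$ belongs to such a set with $M=C'(1+[g])$. By Lemma \ref{DPP} this proves the bound at integer times, and \eqref{short} extends it to all times.
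\end{proof}

\subsection{Second behaviour: convergence and rate}

\begin{theorem}\label{main}
Assume Hypothesis \ref{H1}. Then \eqref{EHJB} has a unique solution $(v,\lambda)$ with $v(0)=0$, and $[v]\le C$. For every $g\in\CC$ there exists $L\in\R$ such that the solution $u$ of \eqref{HJB} satisfies
\[
|u(T,x)-\lambda T-v(x)-L|\le C(1+[g])\,\frac{1+|x|^m}{(\log T)^{\rho}},\qquad T\ge2,\ x\in H,
\]
where
\[
\rho=
\begin{cases}
\rho_0=\frac{1-2\gamma}{2+4\gamma}&\text{in general},\\[1mm]
\rho_2=\frac1{2\gamma}-\frac12&\text{if $A$ is self-adjoint},\\[1mm]
\rho_1=\frac3{4\gamma}-\frac12&\text{under Hypothesis \ref{H2}}.
\end{cases}
\]
The constant $C$ depends only on $m$, $\eta$, $\gamma$ and $c_0$.
\end{theorem}

The main step is the following estimate on the difference of two solutions.

\begin{lemma}\label{osc}
For all $\phi,\psi\in\CC$ and $T\ge2$,
\[
[S_T\phi-S_T\psi]_0\le C(1+[\phi]+[\psi])(\log T)^{-\rho}.
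\]
\end{lemma}

\begin{proof}
Put $w_t=S_t\phi-S_t\psi$ and $M=1+[\phi]+[\psi]$. By Theorem \ref{uniform}, $[w_t]_0\le CM$ for all $t$. So we may assume that $T$ is large. Theorem \ref{uniform} and \eqref{smooth} also give
\begin{equation}\label{wlip}
|w_t(x)-w_t(y)|\le CM\,V(x,y)\,\|x-y\|_q,\qquad t\ge1,
\end{equation}
with $q$ as in Lemma \ref{forget}.

Let $C_R\ge1$ be the constant of Lemma \ref{ball}. Define $\eps$ by $C_R\,\eps^{-1/\rho}=\frac14\log T$, so that $\eps=C(\log T)^{-\rho}\le1$, and let
\[
B=\{x\in H:\ |x|\le C_R,\ \|x\|_q\le\eps\}.
\]
In each of the three cases Lemma \ref{ball} gives $\Pb(X_1^{x,a}\in B)\ge T^{-1/4}$ for $|x|\le R$; in the first case we use $\|\cdot\|_q\le|\cdot|$. Lemma \ref{harris} therefore applies with $p=T^{-1/2}$. The corresponding $\nu$ and $\alpha$ are constant multiples of $T^{-1/2}$.

By \eqref{wlip}, the oscillation of $w_t$ on $B$ is at most $CM\eps$ for $t\ge1$. By Lemma \ref{DPP} and \eqref{dom},
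\[
w_{t+1}(x)-w_{t+1}(y)\le\sup_{a,a'}\big(\E w_t(X_1^{x,a})-\E w_t(X_1^{y,a'})\big).
\]
Hence Lemma \ref{harris} yields
\[
N_\nu(w_{t+1})\le(1-\alpha)\max\{N_\nu(w_t),\,CM\eps\},\qquad t\ge1 .
\]
We iterate this inequality from the time $t\in[1,2)$ for which $T-t$ is an integer. Since $N_\nu(w_t)\le CM/\nu$, we get
\[
[w_T]_0\le2N_\nu(w_T)\le CM\max\big\{\sqrt T\,e^{-c\sqrt T},\ \eps\big\}\le CM(\log T)^{-\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $u_T$ be the image of the zero function under $S_T$, and $v_T=u_T-u_T(0)$. By Theorem \ref{uniform}, $[u_T]\le C$. Lemma \ref{osc} with $\phi=u_s$ and $\psi=0$ gives
\[
|v_{T+s}-v_T|\le C(\log T)^{-\rho}\,V\qquad\text{for all }s\ge0 .
\]
So there is a function $v$ with $\sup_H|v_T-v|/V\to0$. It satisfies $v(0)=0$ and $[v]\le C$. By \eqref{dom} and Lemma \ref{moments}, $S_tv_T\to S_tv$ pointwise. Moreover $S_tv_T-v_{T+t}$ is a constant function. Letting $T\to\infty$, we see that $S_tv-v$ is a constant $k(t)$. The function $k$ is additive by Lemma \ref{DPP}, and bounded on $[0,1]$ by Lemma \ref{moments}. Therefore $k(t)=\lambda t$ for some $\lambda\in\R$.

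\emph{Uniqueness.} If $(v',\lambda')$ is another solution with $v'(0)=0$, then $[v-v']_0=[S_Tv-S_Tv']_0$, which tends to $0$ by Lemma \ref{osc}. Hence $v=v'$, and then $\lambda=\lambda'$.

\emph{Convergence.} Let $w_T=S_Tg-S_Tv=u(T,\cdot)-\lambda T-v$ and $\omega(T)=(1+[g])(\log T)^{-\rho}$. Lemma \ref{osc} gives $|w_T-w_T(0)|\le C\omega(T)V$. By \eqref{dom} and Lemma \ref{moments}, for all $s\ge0$,
\[
|w_{T+s}(x)-w_T(0)|\le\sup_a\E|w_T(X_s^{x,a})-w_T(0)|\le C\omega(T)V(x).
\]
Taking $x=0$ shows that $w_T(0)$ has a limit $L$ and that $|w_T(0)-L|\le C\omega(T)$. Taking $s=0$ then gives the result.
\end{proof}

\subsection{Third behaviour: optimality of the rate}
In this subsection $(e_k)_{k\ge1}$ is an orthonormal basis of $H$, $x_k=\langle x,e_k\rangle$, and
\[
Ae_k=-\mu_ke_k,\qquad\mu_k=k^\theta,\qquad\theta>1,\qquad F=0 .
\]
Thus $\gamma=1/(2\theta)$ and $\rho_1=(3\theta-1)/2$. Constants may depend on $\theta$. We call $(U,G,\ell,g)$ a \emph{model problem} if
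\begin{itemize}
\item $G=G(a)$ is diagonal, with entries in $[1,\sqrt2]$ that are continuous in $a$;
\item $\ell$ and $g$ are continuous, bounded, $1$-Lipschitz in $x$, and vanish at $x=0$;
\item $\ell\ge0$, and $\ell(\cdot,\bar a)=0$ for some $\bar a\in U$.
\end{itemize}
A model problem satisfies Hypotheses \ref{H1} and \ref{H2} with $m=1$, $[g]\le2$, and constants depending only on $\theta$. Its ergodic solution is $(v,\lambda)=(0,0)$. Theorem \ref{main} therefore gives
\[
\Delta(T):=\inf_{L\in\R}\ \sup_{|x|\le1}|u(T,x)-L|\le C(\log T)^{-\rho_1},
\]
with the same $C$ for all model problems.

\begin{theorem}\label{lower}
\begin{enumerate}
\item Let $U=[0,1]$ and $G(a)=\sqrt{1+a}\,I$. There is $c>0$ such that, for every large $T$, some model problem with this $U$ and this $G$ satisfies
\[
\Delta(T)\ge c\,(\log T)^{-\rho_1}.
\]
\item There is a single model problem such that, for all large $T$,
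\[
\Delta(T)\ge\frac{c}{(\log T)^{\rho_1}\log\log T}.
\]
\item Let $p>2$ and $\delta_*>0$. There is a model problem with $\sup_a\tr\big((G(a)G(a)^*-I)^p\big)\le\delta_*$, whose costs are $C^\infty$ in $x$ with bounded derivatives of all orders, and such that for all large $T$
\[
\Delta(T)\ge\exp\big(-C(\log\log T)^2\big),
\]
where $C$ may depend on $p$. In particular $T^s\Delta(T)\to\infty$ for every $s>0$.
\end{enumerate}
\end{theorem}

The three examples are made of the same pieces. A \emph{block} is a set $\mathcal I$ of $d$ indices together with numbers $\delta\in(0,1]$ and $\Lambda\ge d$ such that
\[
\Lambda\le\mu_k\le(1+\delta/16)\Lambda\qquad\text{for all }k\in\mathcal I .
\]
We put $D=\delta^2d$ and define the normalised energy $r$ of the block by
\[
1+\delta r(x)=\frac{2\Lambda}d\sum_{k\in\mathcal I}x_k^2 .
\]
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1/4]$, $\chi=1$ on $[1/2,\infty)$ and $\chi'\le5$. Where $r\le1$ we have $|\nabla r|^2=8\Lambda(1+\delta r)/D\le16\Lambda/D$. Hence
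\begin{equation}\label{lipchi}
|\nabla(\chi\circ r)|\le20\,(\Lambda/D)^{1/2}.
\end{equation}
For a control with values in $[0,1]$, consider the equations and the cost
\begin{gather*}
\dd X_{k,t}=-\mu_kX_{k,t}\,\dd t+\sqrt{1+\delta a_t}\,\dd W_{k,t},\qquad X_{k,0}=x_k,\qquad k\in\mathcal I,\\
\Gamma_T(x,a)=\E\Big[\Lambda\int_0^T(1-a_t)\chi(r(X_t))\,\dd t+\chi(r(X_T))\Big],
\end{gather*}
where the $W_k$ are the coordinates of $W$. The controller would like to end with a low energy, but has to pay for reducing the noise while the energy is high.

\begin{lemma}[Metastability]\label{block}
Assume that
\begin{equation}\label{time}
(1+\Lambda T)e^{-D/512}\le1/400 .
\end{equation}
If $r(x)=1$, then $\Gamma_T(x,a)\ge\Gamma_T(0,0)+1/256$ for every control $a$.
\end{lemma}

\begin{proof}
We first bound $\Gamma_T(0,0)$ from above. For $x=0$ and $a\equiv0$, the $X_{k,t}$ are independent centred Gaussian variables with variance at most $1/(2\Lambda)$. The Chernoff bound for the chi-square law gives
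\[
\Pb\big(r(X_t)>1/4\big)\le\exp\Big(-\frac d2\Big(\frac\delta4-\log\Big(1+\frac\delta4\Big)\Big)\Big)\le e^{-D/96}.
\]
Hence $\Gamma_T(0,0)\le(1+\Lambda T)e^{-D/96}\le1/400$.

Now let $a$ be arbitrary and $r_t=r(X_t)$. By It\^o's formula, $\dd r_t=b_t\dd t+\dd M_t$, where $M$ is a continuous martingale and
\[
b_t=\frac{2\Lambda}\delta\Big(1+\delta a_t-\frac2d\sum_{k\in\mathcal I}\mu_kX_{k,t}^2\Big),\qquad
\frac{\dd\langle M\rangle_t}{\dd t}=\frac{8\Lambda(1+\delta a_t)(1+\delta r_t)}D .
\]
When $r_t\le3/4$, we have $\frac2d\sum_k\mu_kX_{k,t}^2\le(1+\delta/16)(1+\delta r_t)\le1+7\delta/8$. Thus
\begin{equation}\label{drift}
b_t\ge2\Lambda\Big(\frac18-(1-a_t)\Big)\quad\text{and}\quad\frac{\dd\langle M\rangle_t}{\dd t}\le\frac{32\Lambda}D\qquad\text{when }r_t\le\frac34 .
\end{equation}
Let $\kappa=D/64$ and
\[
\varphi(s)=\min\big\{s-\tfrac12,\ e^{-\kappa(s-5/8)}-e^{-\kappa/8}\big\}\quad\text{on }[\tfrac12,\tfrac34],\qquad\varphi=0\quad\text{elsewhere}.
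\]
This function is Lipschitz and piecewise $C^1$. It satisfies $0\le\varphi\le\chi/4$, and $\varphi'\ge-\kappa(\varphi+e^{-\kappa/8})$ outside a finite set. Its primitive $f(s)=\int_{-\infty}^s\varphi$ satisfies $f\le\chi$. By \eqref{time}, $e^{-\kappa/8}\le1/400$. So $\varphi(s)=s-1/2$ on $[1/2,5/8]$, and $f(1)\ge1/128$.

It\^o's formula applies to $f(r_t)$ because $f'$ is Lipschitz. By \eqref{drift}, the drift of $f(r_t)$ is at least
\[
2\Lambda\Big(\frac18-(1-a_t)\Big)\varphi(r_t)-\frac{16\Lambda\kappa}D\big(\varphi(r_t)+e^{-\kappa/8}\big)
\ge-\Lambda(1-a_t)\chi(r_t)-\frac\Lambda4e^{-D/512}.
\]
Taking expectations and using $f\le\chi$, we obtain
\[
\Gamma_T(x,a)\ge f(1)-\frac{\Lambda T}4e^{-D/512}\ge\frac1{128}-\frac1{1600}.
\]
The lemma follows, since $\frac1{128}-\frac1{1600}-\frac1{400}>\frac1{256}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a finite or countable family of disjoint blocks $\mathcal I_n$, with associated $d_n,\delta_n,\Lambda_n,D_n,r_n$, and positive weights $c_n$ with $\sum_nc_n^2\le1$. Let $U$ be the set of families $a=(a^n)$ with $a^n\in[0,1]$, with the product topology. Let $G(a)e_k=\sqrt{1+\delta_na^n}\,e_k$ for $k\in\mathcal I_n$. The entries of $G$ outside the blocks play no role, and we take them equal to $1$ in parts 2 and 3. Define
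\[
\eps_n=\frac{c_nD_n^{1/2}}{20\,\Lambda_n^{3/2}},\qquad
\ell(x,a)=\sum_n\eps_n\Lambda_n(1-a^n)\chi(r_n(x)),\qquad
g(x)=\sum_n\eps_n\chi(r_n(x)).
\]
The series converge uniformly, because $\sum_nD_n/\Lambda_n\le2\sum_kk^{-\theta}<\infty$. By \eqref{lipchi}, the gradient of the $n$th term of either series has norm at most $c_n$, and these gradients are orthogonal. So $\ell$ and $g$ are $1$-Lipschitz. We thus have a model problem, with $\bar a^n=1$ for all $n$.

Suppose that block $n$ satisfies \eqref{time}. Choose $x$ in the span of $(e_k)_{k\in\mathcal I_n}$ with $r_n(x)=1$. Then $|x|^2\le d_n/\Lambda_n\le1$. Given a control $a$, let $\hat a$ be obtained from it by replacing $a^n$ with $0$. The processes $X^{x,a}$ and $X^{0,\hat a}$ agree on all the other blocks. Hence, by Lemma \ref{block} applied to block $n$,
\[
J_T(x,a;g)-J_T(0,\hat a;g)=\eps_n\big(\Gamma_T(x,a^n)-\Gamma_T(0,0)\big)\ge\eps_n/256 .
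\]
It follows that $u(T,x)-u(T,0)\ge\eps_n/256$. We have proved that
\begin{equation}\label{key}
\Delta(T)\ge\eps_n/512\qquad\text{whenever block $n$ satisfies \eqref{time}}.
\end{equation}

\emph{Proof of 1.} For a large integer $N$, use the single block
\begin{equation}\label{blockN}
\mathcal I=\{k:\ N\le k\le(17/16)^{1/\theta}N\},\qquad\Lambda=N^\theta,\qquad\delta=1,
\end{equation}
with weight $1$. Then $cN\le D=d\le N$, so the corresponding $\eps$ is at least $cN^{(1-3\theta)/2}=cN^{-\rho_1}$. There is $C_\theta$ such that, for large $T$, \eqref{time} holds as soon as $N\ge C_\theta\log T$. We take $N=\lceil C_\theta\log T\rceil$ and apply \eqref{key}.

\emph{Proof of 2.} Use the blocks \eqref{blockN} with $N=2^n$ for all large $n$. They are disjoint. Take $c_n=1/(2n)$, so that $\eps_n\ge c\,2^{-n\rho_1}/n$. We apply \eqref{key} with the least $n$ such that $2^n\ge C_\theta\log T$.

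\emph{Proof of 3.} Fix $p'\in(2,p)$. For $n\ge n_0$ set
\begin{gather*}
\delta_n=2^{-n},\qquad d_n=\lceil2^{p'n}\rceil,\qquad c_n=2^{-n^2},\\
\mathcal I_n=\{k:\ 4^nd_n\le k<(4^n+1)d_n\},\qquad\Lambda_n=(4^nd_n)^\theta .
\end{gather*}
For $n_0$ large these are disjoint blocks, since $(1+4^{-n})^\theta\le1+\delta_n/16$. Increasing $n_0$, we also have
\[
\tr\big((G(a)G(a)^*-I)^p\big)\le\sum_{n\ge n_0}d_n\delta_n^p\le\delta_* .
\]
The $j$th derivative of $\chi\circ r_n$ is bounded by $2^{C_jn}$, so $\ell$ and $g$ have bounded derivatives of all orders. Finally $D_n\ge2^{(p'-2)n}$ and $\Lambda_n\le2^{Cn}$. Hence, for large $T$, \eqref{time} holds with $n=\lceil C'\log\log T\rceil$. As $\eps_n\ge2^{-n^2-Cn}$, the result follows from \eqref{key}.
\end{proof}

\begin{remark}
Theorem \ref{lower} shows that a logarithmic rate is unavoidable in all three cases of Theorem \ref{main}, and that $\rho_1$ is the best exponent under Hypothesis \ref{H2}. We do not claim that $\rho_0$ or $\rho_2$ is optimal. For self-adjoint $A$ and a general Lipschitz dependence of $G$ on $x$, we only know that the best exponent lies between $\rho_2$ and $\rho_1$.
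\end{remark}

\section{Application to an ergodic control problem}
We now identify $\lambda$ with the optimal value of the ergodic cost
\[
J(x,a)=\limsup_{T\to\infty}\frac1T\,\E\int_0^T\ell(X_t^{x,a},a_t)\,\dd t .
\]

\begin{theorem}\label{control}
Assume Hypothesis \ref{H1} and let $x\in H$. Then $J(x,a)\ge\lambda$ for every control $a$. Moreover, there is a control $a^*$ such that
\[
\sup_{T\ge0}\Big|\E\int_0^T\ell(X_t^{x,a^*},a^*_t)\,\dd t-\lambda T\Big|\le CV(x).
\]
In particular $J(x,a^*)=\lambda$ and, for $g\in\CC$,
\[
\inf_aJ_T(x,a;g)=J(x,a^*)\,T+v(x)+L+O\big((\log T)^{-\rho}\big).
\]
\end{theorem}

\begin{proof}
Every control satisfies $J_T(x,a;v)\ge S_Tv(x)=v(x)+\lambda T$ and $\E|v(X_T^{x,a})|\le CV(x)$. This gives the lower bounds.

Fix a Wiener process $W$ and an integer $n\ge0$. By Lemma \ref{DPP}, for each $y\in H$ there is a control $a$ adapted to $W$ with
\[
J_1(y,a;v)<v(y)+\lambda+2^{-n-1}.
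\]
By continuity, the same control satisfies this inequality in a neighbourhood of $y$. Since $H$ is separable, it has a countable Borel partition such that a single control works on each cell. We define $a^*$ recursively. On $[n,n+1)$ we use the control attached to the cell containing $X_n$, applied to the noise $W_{n+\cdot}-W_n$. Successive conditioning gives $J_n(x,a^*;v)\le v(x)+\lambda n+1$ for all integers $n$. Since $|\lambda|=|S_1v(0)|\le C$, Lemma \ref{moments} gives the upper bound for all $T$. The last formula is then Theorem \ref{main}.
\end{proof}

As an example, consider the stochastic heat equation on $(0,\pi)$ with Dirichlet boundary conditions and space-time white noise $\dot W$:
\[
\partial_tX(t,\xi)=\partial_\xi^2X(t,\xi)+f\big(X(t,\xi),a_t(\xi)\big)+\sigma\big(X(t,\xi),a_t(\xi)\big)\dot W(t,\xi).
\]
The functions $f,\sigma:\R\times[0,1]\to\R$ are bounded and Lipschitz, and $\inf\sigma>0$. We take $H=L^2(0,\pi)$, and for $U$ any nonempty subset of $\{a\in H:0\le a\le1\}$. We allow any $\ell$ as in Hypothesis \ref{H1} and any $g\in\CC$. This includes quadratic tracking costs, with $m=2$.

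The operator $A=\partial_\xi^2$ has eigenvalues $-k^2$ and uniformly bounded eigenfunctions $e_k$. If $M_\psi$ denotes multiplication by $\psi$, then
\[
|e^{tA}M_\psi|_{L_2}^2=\sum_ke^{-2k^2t}|\psi e_k|^2\le Ct^{-1/2}|\psi|^2 .
\]
So Hypothesis \ref{H1} holds with $\gamma=1/4$, and Theorem \ref{control} applies with a remainder $O((\log T)^{-3/2})$. If $\sigma$ depends only on the control, the remainder is $O((\log T)^{-5/2})$. By part 1 of Theorem \ref{lower}, this last rate cannot be improved uniformly over $1$-Lipschitz costs, even for the equation
\[
\partial_tX=\partial_\xi^2X+\sqrt{1+a_t}\;\dot W
\]
with a single real control $a_t\in[0,1]$.

\end{document}
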